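\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem{remark}[definition]{Remark}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hn}{\mathcal{H}_n(0)}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}

\begin{document}

\title{Sorting Labelings, Supersolvability and 0-Hecke Actions on Arbitrary Graded Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNamara proved that a finite graded lattice is supersolvable if and only if it has an $S_n$ EL-labeling, and that a bowtie-free graded poset has such a labeling if and only if it has a good 0-Hecke algebra action. He asked which graded posets have a good action when bowties are allowed. We show that they are exactly the posets with a sorting pair, that is, two lattice-valued edge-labelings obeying a meet rule and a join rule. Totally ordered labels give back the $S_n$ EL-shellable posets. Already in rank four the labels cannot always be integers, one labeling cannot replace the two, and recognition is NP-complete. For bowtie-free posets we show that every local action with a single fixed chain is good, and we deduce new criteria for a lattice to be supersolvable.
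\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{St} showed that a supersolvable lattice of rank $n$ has an $S_n$ EL-labeling, and McNamara \cite{Mc} proved the converse. McNamara also showed that such a labeling gives a \emph{good} action of the 0-Hecke algebra $\hn$ on the maximal chains, and that in a bowtie-free poset a good action gives back a labeling. This fails for posets with bowties. His paper ends by asking for a characterization, possibly by edge-labelings, of the class $\mathcal{C}$ of all finite graded posets with $\zero$, $\one$ and a good action.

McNamara and Thomas \cite{MT} later described the $S_n$ EL-shellable posets by left modularity and by a notion of supersolvability for posets. Foldes and Woodroofe \cite{FW} gave further modular criteria for lattices, and Gonz\'alez D'Le\'on and Hallam \cite{GH} constructed local 0-Hecke actions from labelings with a switching property. To our knowledge the question about $\mathcal{C}$ has remained open.

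We answer it by extending the equivalence of supersolvability, labelings and actions to all finite graded posets with $\zero$ and $\one$. The substitutes for the first two notions are introduced in Section~\ref{sec-labelings}. Our results are stated in Section~\ref{sec-actions}, and the characterization of $\mathcal{C}$ is proved in Section~\ref{sec-proof1}. In Section~\ref{sec-proof2} we locate the $S_n$ EL-shellable posets inside $\mathcal{C}$. We also strengthen the theorems of \cite{Mc} in their original setting: of the $2^{n-1}$ multiplicities prescribed by goodness, only one need be assumed. Section~\ref{sec-limits} shows that the most natural simplifications of our characterization are false.

\section{Sorting Labelings and Atlases}\label{sec-labelings}

Unless we say otherwise, $P$ is a finite graded poset of rank $n$ with $\zero$ and $\one$. We write $\rk$ for its rank function, $x\lessdot y$ for a cover relation, $\mathcal{E}(P)$ for the set of cover relations and $\M(P)$ for the set of maximal chains. The Boolean lattice of subsets of $[n]=\{1,\dots,n\}$ is $B_n$, and $s_i$ is the transposition $(i\ i{+}1)$. We call $P$ \emph{bowtie-free} if no two distinct elements have two common lower covers. Equivalently, no two have two common upper covers. Lattices are bowtie-free.

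Let $\lambda$ map $\mathcal{E}(P)$ to a poset of labels. A saturated chain is \emph{increasing} if its labels weakly increase from bottom to top, and $\lambda$ is an \emph{R-labeling} if each interval has exactly one increasing maximal chain. An \emph{$S_n$ EL-labeling}, or \emph{snelling}, is an R-labeling by integers in which each maximal chain of $P$ reads a permutation of $[n]$. (The lexicographic condition is then automatic \cite[\S2]{Mc}.) A poset with a snelling is \emph{snellable}. A finite lattice is \emph{supersolvable} if some maximal chain generates a distributive sublattice together with each other chain.

\begin{definition}
Take an R-labeling whose labels lie in a lattice. For a chain $x\lessdot y\lessdot z$, let $(p,q)$ be its labels and let $(p',q')$ be the labels of the increasing chain of $[x,z]$. The labeling is \emph{left sorting} if we always have
\[ p\wedge q\ \le\ p'\ \le\ q, \]
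and it is \emph{right sorting} if we always have
\[ p\ \le\ q'\ \le\ p\vee q. \]
A \emph{sorting pair} $(\lambda,\rho)$ consists of a left sorting labeling $\lambda$ and a right sorting labeling $\rho$ with the same increasing chains.
\end{definition}

For totally ordered labels the two rules read $p'=\min(p,q)$ and $q'=\max(p,q)$.

\begin{example}\label{ex-snelling}
In a snelling, all maximal chains of an interval carry the same set of labels. Hence a snelling $\lambda$ gives a sorting pair $(\lambda,\lambda)$.
\end{example}

\begin{example}
Order the atoms of a geometric lattice, and label $x\lessdot y$ by the first atom below $y$ and not below $x$. This R-labeling \cite{Bj} is left sorting. So one of the two rules does not by itself imply supersolvability.
\end{example}

\begin{example}
The Segre product of two posets of rank $n$ consists of the pairs of elements of equal rank. Given snellings of both factors, label its edges by pairs in the lattice $[n]\times[n]$ (compare \cite{LS}). Then $p'=p\wedge q$ and $q'=p\vee q$, so this labeling is both left and right sorting. The distributive lattices with rank sizes $1,2,1,1$ and $1,1,2,1$ yield the poset which, in \cite[\S4]{Mc}, has a good action but no snelling.
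\end{example}

Our substitute for supersolvability resembles a system of apartments in a building, except that the apartments may be folded. We identify the maximal chains of $B_n$ with permutations. The increasing chain of $[S,T]$ adds the elements of $T\setminus S$ in increasing order.

\begin{definition}
An \emph{atlas} of $P$ is a set of order-preserving, rank-preserving maps $\phi:B_n\to P$ such that:
\begin{itemize}
\item[(A1)] each maximal chain of $P$ is the image of a maximal chain of $B_n$ under one of the maps;
\item[(A2)] the image under $\phi$ of the increasing chain of $[S,T]$ depends only on the elements $\phi(S)$ and $\phi(T)$, and not otherwise on $\phi$, $S$ or $T$.
\end{itemize}
\end{definition}

In particular, there is one maximal chain that lies in an image of $B_n$ together with each other chain. It plays the part of Stanley's M-chain.

Our last notion involves only intervals of rank at most three.

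\begin{definition}
A \emph{selector} $f$ chooses an element $f(x,z)$ strictly between $x$ and $z$ for each interval $[x,z]$ of rank two. A saturated chain $x_0\lessdot\dots\lessdot x_k$ is \emph{rising} if $x_i=f(x_{i-1},x_{i+1})$ for $0<i<k$.

For an atom $a$ and a coatom $d$ of an interval $[x,z]$ of rank three, put $a^+=f(a,z)$ and $d^-=f(x,d)$. We call $f$ \emph{braided} if, in every such interval, $a^{+-}$ is independent of $a$ and $d^{-+}$ is independent of $d$. We call $f$ \emph{good} if it is braided and each interval has exactly one rising maximal chain.
\end{definition}

If $f$ is braided, then an interval of rank three has exactly one rising chain, namely the one through $a^{+-}$ and $d^{-+}$. Selectors are a form of the triple assignments of Ehrenborg and Readdy \cite{ER}. Braidedness is the analogue for posets of the quadratic normalisations of class $(3,3)$ of Dehornoy and Guiraud \cite{DG}. Their domino rule, and their passage from words of length three to all words, have counterparts in Section~\ref{sec-proof1}.

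\section{Good $\mathcal{H}_{\lowercase{n}}(0)$ Actions}\label{sec-actions}

As in \cite{Mc}, a \emph{local $\hn$ action} on $P$ is a family of maps $U_1,\dots,U_{n-1}$ from $\M(P)$ to itself such that $U_i(\m)$ agrees with $\m$ outside rank $i$, and
\[
U_i^2=U_i,\qquad U_iU_j=U_jU_i\ \ (|i-j|\ge2),\qquad U_iU_{i+1}U_i=U_{i+1}U_iU_{i+1}.
\]
A chain is \emph{fixed} if no $U_i$ moves it. A selector \emph{induces} the maps $U_i$ that replace $x_i$ by $f(x_{i-1},x_{i+1})$. An R-labeling induces the maps given by the selector that picks its increasing chains.

Let $\chi_P$ be the character of the action on $\mathbb{C}\M(P)$. The irreducible characters of $\hn$ are the one-dimensional characters $\chi_S$ for $S\subseteq[n-1]$, where $\chi_S(U_i)$ is $1$ for $i\in S$ and $0$ otherwise \cite{No}. Let $\alpha_P(S)$ count the chains of $P\setminus\{\zero,\one\}$ with rank set $S$, and define $\beta_P$ by $\alpha_P(S)=\sum_{T\subseteq S}\beta_P(T)$. The action is \emph{good} if
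\begin{equation}\label{eq-good}
\chi_P=\sum_{S\subseteq[n-1]}\beta_P(S^c)\,\chi_S,\qquad\text{where } S^c=[n-1]\setminus S.
\end{equation}
This is the condition $\ch(\chi_P)=\omega F_P$ of \cite{Mc}, where $F_P$ is Ehrenborg's flag quasisymmetric function, written out coefficient by coefficient.

Here is our main result.

\begin{theorem}\label{thm-main}
For any finite graded poset $P$ of rank $n$ with $\zero$ and $\one$, the following are equivalent:
\begin{enumerate}
\item $P$ has a good $\hn$ action;
\item $P$ has an atlas;
\item $P$ has a sorting pair;
\item $P$ has a braided selector, and the open interval $(x,z)$ is connected whenever $\rk(z)-\rk(x)\ge3$.
\end{enumerate}
Moreover, the good actions are precisely the actions induced by sorting pairs.
\end{theorem}

Following \cite{Mc}, we call an expression $U_{i_1}\cdots U_{i_r}(\m)$ \emph{restless} if each of its $r$ steps moves the chain. We call a local action \emph{hexagonal} if $U_iU_{i+1}U_i(\m)$ and $U_{i+1}U_iU_{i+1}(\m)$ are both restless whenever $U_i$ and $U_{i+1}$ both move $\m$.

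\begin{theorem}\label{thm-snell}
For $P$ as in Theorem~\ref{thm-main}, the following are equivalent:
\begin{enumerate}
\item $P$ is snellable;
\item $P$ has a sorting pair in which both label sets are totally ordered;
\item $P$ has a hexagonal good $\hn$ action.
\end{enumerate}
\end{theorem}

The number of fixed chains is the multiplicity of $\chi_{[n-1]}$, so a good action has exactly one. Without bowties, the rest of \eqref{eq-good} follows from this.

\begin{theorem}\label{thm-fixed}
If $P$ is bowtie-free, then each local $\hn$ action on $P$ with exactly one fixed chain is induced by a snelling. In particular, it is good.
\end{theorem}

A \emph{flip} changes one element of a maximal chain. A poset is \emph{flip-connected} if any two of its maximal chains are joined by a sequence of flips.

\begin{corollary}\label{cor}
For a finite graded lattice $L$ of rank $n$, the following are equivalent:
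\begin{enumerate}
\item $L$ is supersolvable;
\item $L$ has a sorting pair;
\item $L$ is flip-connected and has a braided selector;
\item $L$ has a local $\hn$ action with exactly one fixed chain;
\item $L$ has a left sorting labeling and a right sorting labeling, both by integers, with the same increasing chain from $\zero$ to $\one$.
\end{enumerate}
\end{corollary}

The last result explains the form taken by Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-limits}
\leavevmode
\begin{itemize}
\item[(a)] Some poset of rank $4$ in $\mathcal{C}$ has no R-labeling with totally ordered labels.
\item[(b)] Some poset of rank $4$ in $\mathcal{C}$ is not CL-shellable and has no labeling that is both left and right sorting.
\item[(c)] Deciding membership in $\mathcal{C}$ is NP-complete, even for posets of rank $4$ with four atoms.
\end{itemize}
\end{theorem}

\section{Good Actions and Sorting Pairs}\label{sec-proof1}

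In this section we prove Theorem~\ref{thm-main}. We use Tits' word theorem \cite[Thm.~3.3.1]{BB}: any two reduced words for a permutation are related by braid moves (commutations included), and braid moves turn any non-reduced word into one with two equal adjacent letters.

Thus, in a local action, $U_w=U_{i_1}\cdots U_{i_r}$ is independent of the reduced expression $w=s_{i_1}\cdots s_{i_r}$. For $J\subseteq[n-1]$, write $U_J$ for $U_w$ with $w$ the longest element of $\langle s_j:j\in J\rangle$. Then
\[ U_jU_J=U_J=U_JU_j\qquad(j\in J). \]
Call a chain \emph{$J$-fixed} if no $U_j$ with $j\in J$ moves it. The map $U_J$ retracts $\M(P)$ onto the $J$-fixed chains and changes only ranks in $J$.

The next lemma is derived in \cite[\S6]{Mc} for bowtie-free posets. Using $U_J$ makes that hypothesis unnecessary.

\begin{lemma}\label{lem-extension}
A local action is good if and only if, for each $J\subseteq[n-1]$, each chain with rank set $J^c$ extends to exactly one $J$-fixed maximal chain.
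\end{lemma}

\begin{proof}
Write $\chi_P=\sum_S b_S\chi_S$. Taking the trace of $U_J$ shows that there are $\sum_{S\supseteq J}b_S$ chains that are $J$-fixed. By inclusion--exclusion, \eqref{eq-good} holds if and only if, for all $J$, this number equals $\sum_{S\supseteq J}\beta_P(S^c)=\alpha_P(J^c)$. Each chain with rank set $J^c$ has at least one $J$-fixed extension, found by applying $U_J$ to any extension. The lemma follows.
\end{proof}

\begin{proposition}\label{prop-selector}
\leavevmode
\begin{itemize}
\item[(a)] A braided selector induces a local action on each interval. An interval then has exactly one rising maximal chain if and only if it is flip-connected.
\item[(b)] The good actions are precisely the actions induced by good selectors.
\end{itemize}
\end{proposition}

\begin{proof}
The maps induced by any selector are local and idempotent, and $U_i$ commutes with $U_j$ for $|i-j|\ge2$. If a chain has elements $(a,d)$ at ranks $i$ and $i+1$, then
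\begin{equation}\label{eq-braid}
U_iU_{i+1}U_i:(a,d)\mapsto(d^{-+-},d^{-+}),\qquad
U_{i+1}U_iU_{i+1}:(a,d)\mapsto(a^{+-},a^{+-+}).
\end{equation}
For a braided selector the two results agree, so we have a local action.

On an interval of rank $k$, the map $U_{[k-1]}$ carries each maximal chain to a rising one by a sequence of flips, and it fixes the rising chains. If two chains differ only at rank $i$, then they have the same image under $U_i$, and so under $U_{[k-1]}=U_{[k-1]}U_i$. This proves (a).

For a good selector, the only $J$-fixed extension of a chain with rank set $J^c$ fills each gap with its rising chain. So the action is good by Lemma~\ref{lem-extension}.

Conversely, take a good action. Let $\m$ and $\m'$ agree at ranks $i-1$ and $i+1$, and put $K=[n-1]\setminus\{i-1,i,i+1\}$. Lemma~\ref{lem-extension}, applied to $J=K\cup\{i\}$, gives $U_KU_i(\m)=U_KU_i(\m')$. Since $U_K$ does not change rank $i$, the chains $U_i(\m)$ and $U_i(\m')$ agree at rank $i$. Hence the action is induced by a selector.

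Applying Lemma~\ref{lem-extension} with $J$ the set of ranks strictly between $\rk(x)$ and $\rk(z)$ shows that $[x,z]$ has exactly one rising chain. In an interval of rank three, both maps in \eqref{eq-braid} equal $U_{\{i,i+1\}}$ and so always produce this chain. Therefore the selector is braided.
\end{proof}

We next attach a map from a distributive lattice to each chain, in the manner of \cite[\S5]{Mc}. For $w\in S_n$, partially order $[n]$ by putting $i$ below $j$ when $i<j$ and $i$ stands to the left of $j$ in $w$. The linear extensions of this order are the permutations whose inversions are all inversions of $w$. These are the $v\le w$ in the right weak order \cite[Ch.~3]{BB}. Let $D_w\subseteq B_n$ be the lattice of its order ideals. Then $D_w$ is closed under union and intersection, it contains every $[k]$, and its maximal chains are the $v\le w$.

\begin{lemma}\label{lem-map}
Take a local action, a chain $\m\in\M(P)$ and $w\in S_n$. For $v\le w$ put $\m_v=U_{v^{-1}w}(\m)$. Then $\m_{vs_i}=U_i(\m_v)$ whenever $v(i)>v(i+1)$. There is an order-preserving, rank-preserving map $\phi:D_w\to P$ that sends each maximal chain $v$ to $\m_v$.
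\end{lemma}

\begin{proof}
If $v(i)>v(i+1)$, then $s_iv^{-1}w$ is longer than $v^{-1}w$, which gives the first claim. Two linear extensions with the same initial set $S$ are joined by a sequence of linear extensions, each obtained from the last by multiplying on the right by some $s_i$ with $i\ne|S|$. By the first claim, the element of $\m_v$ at rank $|S|$ is constant along this sequence. Call it $\phi(S)$. Comparable ideals lie on a common maximal chain, so $\phi$ preserves order.
\end{proof}

We now prove Theorem~\ref{thm-main} in four steps.

\begin{step}
Conditions \textup{(1)} and \textup{(4)} are equivalent.
\end{step}

By Proposition~\ref{prop-selector}, it is enough to recall why all intervals are flip-connected if and only if the open intervals in (4) are connected. In an interval of rank at least three, a flip keeps some interior element in place, which gives one direction. For the other, induct on the rank of $[x,z]$. The maximal chains through any one element of $(x,z)$ are joined by flips, and comparable elements lie on a common maximal chain. So connectivity of $(x,z)$ joins all the maximal chains.

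\begin{step}
A good action gives an atlas.
\end{step}

For each $\m$, apply Lemma~\ref{lem-map} with $w=n\cdots21$, so that $D_w=B_n$. The map obtained sends $w$ to $\m$, which proves (A1). If $v(i)<v(i+1)$, then $\m_v=U_i(\m_{vs_i})$ is not moved by $U_i$. Hence increasing chains of $B_n$ go to rising chains of $P$. A rising chain is determined by its endpoints, which proves (A2).

\begin{step}
An atlas gives a sorting pair.
\end{step}

For $x<z$, let $\gamma(x,z)$ be the maximal chain of $[x,z]$ specified by (A2); it exists by (A1). Let $h(x,z)$ be the element covering $x$ in $\gamma(x,z)$, and let the selector $f$ be the restriction of $h$ to intervals of rank two.

The chain $\gamma(x,z)$ is rising, and it is the only rising maximal chain of $[x,z]$. Indeed, lift a rising chain to $B_n$ by (A1). Sorting two adjacent steps of the lift does not change its image, by (A2). After enough such moves the lift is increasing, so its image is $\gamma(x,z)$.

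We claim that
\begin{equation}\label{eq-head}
h(x,z)=h(x,f(u,z))\qquad\text{if } x\le u<z \text{ and } \rk(z)-\rk(u)=2.
\end{equation}
To see this, lift $x\le u<z$ to sets $S\subseteq R\subset T$ along a map $\phi$ of the atlas. Then $f(u,z)=\phi(R\cup\{\min(T\setminus R)\})$, and both sides of \eqref{eq-head} equal $\phi(S\cup\{\min(T\setminus S)\})$.

Now define a labeling with values in the Boolean lattice of subsets of $\mathcal{E}(P)$ by
\[ \lambda(u,v)=\{(x,h(x,v)):x\le u\}. \]
Let $u\lessdot v\lessdot z$ and $v'=f(u,z)$. By \eqref{eq-head},
\[
\lambda(u,v')=\{(x,h(x,z)):x\le u\}\ \subseteq\ \{(x,h(x,z)):x\le v\}=\lambda(v,z).
\]
A pair lying in both $\lambda(u,v)$ and $\lambda(v,z)$ has the form $(x,h(x,z))$ with $x\le u$. Therefore
\[ \lambda(u,v)\cap\lambda(v,z)\ \subseteq\ \lambda(u,v')\ \subseteq\ \lambda(v,z). \]
In particular, $\lambda(u,v)\subseteq\lambda(v,z)$ if $v=v'$. Conversely, this inclusion puts the pair $(u,v)$ in $\lambda(v,z)$, which forces $v=h(u,z)=v'$. So the increasing chains of $\lambda$ are the rising chains of $f$, and $\lambda$ is a left sorting R-labeling.

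The maps $S\mapsto\phi([n]\setminus\{n+1-s:s\in S\})$ form an atlas of the dual poset with the same selector. Apply the construction to it and reverse the order on the labels. This gives a right sorting labeling $\rho$ of $P$ with the same increasing chains as $\lambda$.

\begin{step}
A sorting pair induces a good action.
\end{step}

Let $f$ pick the increasing chains of $(\lambda,\rho)$. Each interval has exactly one rising chain, so we need only show that $f$ is braided. Let $a$ be an atom of an interval $[x,z]$ of rank three, and follow the chains
\[
(x,a,a^+,z),\qquad (x,a^{+-},a^+,z),\qquad (x,a^{+-},a^{+-+},z).
\]
Denote their $\lambda$-labels by $(p,q,r)$, $(p',q',r)$ and $(p',q'',r')$. We have $q\le r$, $p'\le q'$ and $q''\le r'$ by construction. The left sorting rule gives $p'\le q\le r$, and then
\[ p'\le q'\wedge r\le q''. \]
So the third chain is the increasing chain of $[x,z]$, and $a^{+-}$ does not depend on $a$. The dual argument with $\rho$ shows that $d^{-+}$ does not depend on $d$.

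Steps 2 and 3 preserve the selector, so every good action is induced by a sorting pair. This completes the proof of Theorem~\ref{thm-main}. \qed

\section{Snellings and Hexagonal Actions}\label{sec-proof2}

In this section we prove Theorems~\ref{thm-snell} and~\ref{thm-fixed} and Corollary~\ref{cor}. The idea of reading a permutation from a restless expression appears in \cite[\S6]{Mc}, where it is attributed to Stanley. We show that it requires neither goodness nor the absence of bowties.

\begin{lemma}\label{lem-perm}
Given a hexagonal local action, one can assign a permutation $\omega_\m\in S_n$ to each $\m\in\M(P)$ so that $U_i$ moves $\m$ if and only if $\omega_\m(i)>\omega_\m(i+1)$, and in that case $\omega_{U_i(\m)}=\omega_\m s_i$.
\end{lemma}

\begin{proof}
We first check that braid moves preserve restlessness. If $|i-j|\ge2$, then $U_jU_i(\m)=U_iU_j(\m)$ agrees with $U_j(\m)$ at rank $j$. So $U_j$ moves $U_i(\m)$ if and only if it moves $\m$. If $|i-j|=1$ and $U_iU_jU_i(\m)$ is restless, then $U_j$ moves $\m$, for otherwise
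\[ U_iU_jU_i(\m)=U_jU_iU_j(\m)=U_jU_i(\m). \]
Hexagonality now shows that $U_jU_iU_j(\m)$ is restless.

By Tits' theorem and $U_i^2=U_i$, the word of a restless expression is reduced, and every reduced word for the same permutation is restless at the same chain. In particular, restless expressions have bounded length.

Set $\omega_\m=s_{i_1}\cdots s_{i_r}$, where $U_{i_1}\cdots U_{i_r}(\m)$ is restless and ends at a fixed chain. We show that this is well defined by induction on the greatest length of a restless expression starting from $\m$. The expressions with $i_r=i$ all give $\omega_{U_i(\m)}s_i$. Suppose $U_i$ and $U_j$ both move $\m$, with $i\ne j$, and let $u$ be the longest element of $\langle s_i,s_j\rangle$. Both reduced words for $u$ are restless at $\m$, so
\[ \omega_{U_i(\m)}s_i=\omega_{U_u(\m)}u=\omega_{U_j(\m)}s_j, \]
as required. Finally, $U_i$ moves $\m$ if and only if some reduced word for $\omega_\m$ ends in $i$, that is, if and only if $\omega_\m(i)>\omega_\m(i+1)$.
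\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-snell}]
Example~\ref{ex-snelling} shows that (1) implies (2).

Assume (2). The induced action is good by Theorem~\ref{thm-main}. If $U_i$ and $U_{i+1}$ both move $\m$, then the three edges involved have $\lambda$-labels $p>q>r$. Applying $U_i$ gives labels $(q,q',r)$ with $q'\ge q>r$. So $U_{i+1}$ moves the new chain, and gives labels $(q,r,r')$. This chain is in turn moved by $U_i$. Thus $U_iU_{i+1}U_i(\m)$ is restless. The dual argument with $\rho$ treats $U_{i+1}U_iU_{i+1}(\m)$, and (3) follows.

Assume (3). Take an edge $x\lessdot y$ with $\rk(y)=r$, and let $J=[n-1]\setminus\{r-1,r\}$. By Lemma~\ref{lem-extension}, all maximal chains $\m$ through this edge have the same image under $U_J$. No $U_j$ with $j\in J$ changes $\omega_\m(r)$. Hence $\lambda(x,y)=\omega_\m(r)$ is well defined. By Lemma~\ref{lem-perm} the increasing chains of $\lambda$ are the rising chains of the action, so $\lambda$ is a snelling.
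\end{proof}

We turn to Theorem~\ref{thm-fixed}. Let $P$ be bowtie-free, and take a local action whose only fixed chain is $c_0\lessdot\dots\lessdot c_n$.

\setcounter{step}{0}
\begin{step}
The action is hexagonal.
\end{step}

Suppose $U_i$ and $U_{i+1}$ both move $\m$, and record only ranks $i$ and $i+1$. By locality and the braid relation, the two expressions of length three pass through
\[
(a,d),\ (a_1,d),\ (a_1,d_2),\ (a_2,d_2)\qquad\text{and}\qquad (a,d),\ (a,d_1),\ (a_2,d_1),\ (a_2,d_2),
\]
with $a_1\ne a$ and $d_1\ne d$. If $d_2=d$, then $a_2=a_1$ because $U_i^2=U_i$. So if the first expression is not restless, then $a_2=a_1$. In that case $d$ and $d_1$ both cover $a$ and $a_1$, which is a bowtie. The second expression is treated symmetrically.

\medskip
For each $\m$, let $\phi_\m:D_{\omega_\m}\to P$ be the map of Lemma~\ref{lem-map} with $w=\omega_\m$.

\begin{step}
We have $\phi_\m([k])=c_k$ for all $k$. If $S\cup\{a\}$ and $S\cup\{b\}$ are distinct covers of $S$ in $D_{\omega_\m}$, then their images under $\phi_\m$ are distinct.
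\end{step}

By Lemma~\ref{lem-perm}, the permutation of $\m_v$ is $v$. For the identity permutation, $\m_v$ is therefore the fixed chain. For the second claim let $a<b$, and choose $v\le\omega_\m$ that lists $S$, then $b$, then $a$. With $i=|S|+1$, the map $U_i$ moves $\m_v$ to $\m_{vs_i}$. These two chains differ at rank $i$, where they contain the two images in question.

\begin{step}
Let $\m$ be $x_0\lessdot\dots\lessdot x_n$, and put $S_r=\{\omega_\m(1),\dots,\omega_\m(r)\}$. The set $S_r$ and the elements $\phi_\m(S_r\cap[k])$, for $0\le k\le n$, depend only on $x_r,\dots,x_n$.
\end{step}

We use downward induction on $r$. The case $r=n$ follows from Step 2. Assume the claim for $r$, and let $\m$ and $\m'$ agree at all ranks from $r-1$ upward. They have the same set $T=S_r$ and the same elements $z_k=\phi_\m(T\cap[k])$. Put
\[ a=\omega_\m(r),\qquad y_k=\phi_\m\bigl((T\setminus\{a\})\cap[k]\bigr), \]
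and define $a'$ and $y'_k$ likewise for $\m'$. We may assume $a\ge a'$. Note that $y_n=x_{r-1}=y'_n$.

Let $k>a$. If $k\notin T$, then $y_{k-1}=y_k$. If $k\in T$, then $y_k\ne z_{k-1}$ by Step 2, and $y_{k-1}$ is a common lower cover of these two elements. It is the only one, since $P$ is bowtie-free. The same statements hold for the $y'_k$ with $k>a'$. Descending from $k=n$, we get $y_k=y'_k$ for all $k\ge a$.

Now $y_a=z_{a-1}$ by definition, whereas $a>a'$ would give $y'_a\ne z_{a-1}$. Hence $a=a'$. For $k<a$ we have $y_k=z_k=y'_k$, which completes the induction.

\begin{step}
There is an edge-labeling under which each maximal chain $\m$ reads $\omega_\m$.
\end{step}

In the dual poset, the permutation of $\m$ is $i\mapsto n+1-\omega_\m(n+1-i)$. So Step 3 applied there shows that $S_r$ also depends only on $x_0,\dots,x_r$. Given two maximal chains through $x_r$, compare both with the chain that follows the first below $x_r$ and the second above it. We find that $S_r$ depends only on $x_r$. Label the edge $x_{r-1}\lessdot x_r$ by the element of $S_r\setminus S_{r-1}$.

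\begin{step}
This labeling is a snelling that induces the given action.
\end{step}

Take a maximal chain through $x<z$ and apply $U_J$, where $J$ is the set of ranks strictly between theirs. This produces an increasing chain in $[x,z]$. We prove uniqueness by induction on $\rk(x)$.

If $x=\zero$, extend the increasing chains of $[\zero,z]$ by one and the same chain from $z$ to $\one$. With $r=\rk(z)$, each of them consists of the elements $\phi_\m(S_r\cap[k])$, so they coincide by Step 3.

Otherwise fix $u_0\lessdot x$, and let $a$ be the label of this edge. Let $x=y_0\lessdot\dots\lessdot y_s=z$ be increasing, and let $t$ be the number of its labels that are less than $a$. By Step 4, $t$ does not depend on the chain. Extend $u_0\lessdot y_0\lessdot\dots\lessdot y_s$ to a maximal chain, and apply $U_i,U_{i+1},\dots,U_{i+t-1}$ in this order, where $i=\rk(x)$. The $j$th step moves the label $a$ up one place and replaces $y_{j-1}$ by a different element $u_j$. The result contains
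\[ u_0\lessdot u_1\lessdot\dots\lessdot u_t\lessdot y_t\lessdot\dots\lessdot y_s. \]
This is an increasing chain of $[u_0,z]$, and so it is unique by induction. For $1\le j\le t$, the element $y_j$ is the only common upper cover of the distinct elements $y_{j-1}$ and $u_j$. Hence all the $y_j$ are determined.

We therefore have a snelling. The chain $U_i(\m)$ agrees with $\m$ outside rank $i$ and increases at rank $i$, so the action is the induced one. It is good by Example~\ref{ex-snelling} and Theorem~\ref{thm-main}. This proves Theorem~\ref{thm-fixed}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
A finite graded lattice is supersolvable if and only if it is snellable \cite{St,Mc}. So (1) implies (2) and (5). Theorem~\ref{thm-main} and Proposition~\ref{prop-selector} give $(2)\Rightarrow(3)\Rightarrow(4)$, and Theorem~\ref{thm-fixed} gives $(4)\Rightarrow(1)$.

Assume (5). Let $\lambda$ be the left sorting labeling and $c_0\lessdot\dots\lessdot c_n$ the common increasing chain. Suppose $x\lessdot y\le z$, and let $y=y_0\lessdot\dots\lessdot y_s=z$ be increasing with labels $q_1,\dots,q_s$. Put $x$ in front and sort from the bottom, stopping at the first pair of edges that already increases. Since $p'=\min(p,q)$, we obtain the increasing chain of $[x,z]$ in the form
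\[ x=x_0\lessdot\dots\lessdot x_t\lessdot y_t\lessdot\dots\lessdot y_s,\qquad x_j\lessdot y_j\ \ (j\le t), \]
with labels $q_1,\dots,q_t,p,q_{t+1},\dots,q_s$ for some $p$. Iterating, we get two facts for all $x\le y\le z$.
\begin{itemize}
\item[(i)] Each label on the increasing chain of $[y,z]$ occurs on that of $[x,z]$.
\item[(ii)] The element reached after $j$ steps along the increasing chain of $[x,z]$ is at most the one reached after $j$ steps along that of $[y,z]$. Here a chain that has arrived at $z$ stays there.
\end{itemize}

Now let $x\in L$, $0<k<n$ and $u=x\wedge c_k$. By (i), the labels on the increasing chain of $[u,c_k]$ are at most $\lambda(c_{k-1},c_k)\le\lambda(c_k,c_{k+1})$. So the increasing chain of $[u,\one]$ reaches $c_k$ after $k-\rk(u)$ steps. By (ii), that many steps from $x$ lead to an upper bound of $x$ and $c_k$. Hence
\[ \rk(x\vee c_k)+\rk(x\wedge c_k)\le\rk(x)+k. \]
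The right sorting labeling gives the reverse inequality by duality. A finite graded lattice is supersolvable whenever equality holds here for all $x$ and all elements $c_k$ of a maximal chain \cite[\S1]{FW}. So (1) holds.
\end{proof}

\section{Posets with Bowties}\label{sec-limits}

In this section we prove Theorem~\ref{thm-limits}. Selectors and their properties concern only intervals, so they make sense for posets without $\zero$ or $\one$.

Let $Q$ be a finite poset whose maximal chains all have the same length, with ranks running from $r_0$ to $r_1$. Form $Q^+$ by adding a chain $t_{r_0+1}\lessdot\dots\lessdot t_{r_1+1}$, with $x<t_r$ for every $x$ of rank less than $r$. No new element lies below an element of $Q$. The poset $Q^+$ is again graded, its top element is $t_{r_1+1}$, and it has the same minimal elements as $Q$. Let $Q^-$ denote the dual construction.

\begin{lemma}\label{lem-cone}
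The poset $Q^+$ has a good selector if and only if $Q$ does. The same is true of $Q^-$.
\end{lemma}

\begin{proof}
The intervals of $Q$ are intervals of $Q^+$, so good selectors restrict. Conversely, extend a good selector of $Q$ by $f(x,t_r)=t_{r-1}$. Reading from the top, we see that the only rising maximal chain of $[x,t_r]$ is $x\lessdot t_{\rk(x)+1}\lessdot\dots\lessdot t_r$. If this interval has rank three, then $a^{+-}=t_{r-2}$ and $d^{-+}=t_{r-1}$ for all $a$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limits}(a)]
Let $Q$ have an element $y_v$ of rank $2$ for each vertex $v$ of the complete graph $K_4$, and elements $x_e$ and $z_e$ of ranks $1$ and $3$ for each edge $e$. Put $x_e\lessdot y_v\lessdot z_e$ for $v\in e$. Every selector of $Q$ is good, so $(Q^+)^-$ is a poset of rank $4$ in $\mathcal{C}$.

Suppose it has an R-labeling $\lambda$ with totally ordered labels. Each $[x_e,z_e]$ has two maximal chains, so one of them is not increasing. There are six edges and four vertices, so two such chains, for edges $e\ne e'$, pass through the same $y_v$. The intervals $[x_e,z_{e'}]$ and $[x_{e'},z_e]$ are chains through $y_v$, and must be increasing. This gives the contradiction
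\[
\lambda(x_e,y_v)>\lambda(y_v,z_e)\ge\lambda(x_{e'},y_v)>\lambda(y_v,z_{e'})\ge\lambda(x_e,y_v).\qedhere
\]
\end{proof}

For (b) and (c) we use posets with ranks $0$ to $3$, having a $\zero$ and three atoms $a_0,a_1,a_2$. Subscripts are taken modulo $3$. Each element $y$ of rank $2$ is a \emph{link}, covering exactly two atoms. It has \emph{type} $i$ if these are $a_i$ and $a_{i+1}$. Given a selector, we say that $y$ \emph{points to} $f(\zero,y)$. A link of type $i$ is \emph{true} if it points to $a_{i+1}$, and \emph{false} otherwise.

An element of rank $3$ is a \emph{path} if it covers exactly two links, of different types; their common atom is its \emph{center}. It is a \emph{triangle} if it covers exactly three links, one of each type.

\begin{lemma}\label{lem-gadget}
Fix the values of $f(\zero,y)$ on the links $y$ below a path or triangle $z$. They extend to a braided selector of $[\zero,z]$ if and only if
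\begin{itemize}
\item for a path, both links point to the center;
\item for a triangle, the three links are neither all true nor all false.
\end{itemize}
\end{lemma}

\begin{proof}
If the selector is braided, then each atom $a$ lies below a link $a^+$ that points to one common atom $c$. For a path, this forces both links to point to $c$, which is then the center. For a triangle, it forces two links to point to $c$. This happens exactly when the truth values are not all equal.

Conversely, let links $y$ and $y'$ point to $c$. Name them so that the third link, if there is one, points to an atom of $y$. Set $a^+=y$ for the two atoms of $y$, and $a^+=y'$ for the remaining atom. Then $a^{+-}=c$ and $d^{-+}=y$ for all $a$ and $d$.
\end{proof}

Let $Q_0$ have two links $T_i$ and $F_i$ of each type $i$, and three paths $z_i$, where $z_i$ covers $T_i$ and $F_{i+1}$. The center of $z_i$ is $a_{i+1}$. By Lemma~\ref{lem-gadget}, $Q_0$ has a braided selector, and in any such selector each $T_i$ is true and each $F_i$ is false. Recall that a braided selector is good when all intervals have rank at most three.

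\begin{proof}[Proof of Theorem~\ref{thm-limits}(b)]
Form $Q$ from $Q_0$ by adding an element $z$ that covers only $T_0$ and $F_0$. Setting $f(a_0,z)=f(a_1,z)=T_0$ keeps the selector braided. So $Q^+$, which has $18$ elements, lies in $\mathcal{C}$.

A CL-shellable poset has a recursive atom ordering \cite[Thm.~3.2]{BW}. Such an ordering has the following property: if an atom $a$ precedes an atom $b$ and both lie below $x$, then some element $y\le x$ covers both $b$ and an atom preceding $b$. Take $x$ to be the path $z_i$ whose center is the last of $a_0,a_1,a_2$, and take $a,b$ to be the other two. The only cover of $b$ below $z_i$ covers just $b$ and the center, so the property fails. Hence $Q^+$ is not CL-shellable.

Suppose $\lambda$ is both left and right sorting. Its selector is braided, so $T_0$ and $F_0$ point to different atoms. Let $\zero\lessdot c\lessdot d\lessdot z$ be the increasing chain of $[\zero,z]$. Let $a$ be the other atom and $y$ the other link of this interval, so that $y$ points to $a$. The right sorting rule in $[\zero,d]$ and the left sorting rule in $[c,z]$ give
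\[ \lambda(\zero,a)\le\lambda(c,d)\le\lambda(y,z). \]
Also $\lambda(\zero,a)\le\lambda(a,y)$. The left sorting rule in $[a,z]$ now gives
\[ \lambda(\zero,a)\le\lambda(a,y)\wedge\lambda(y,z)\le\lambda(a,f(a,z)). \]
So $[\zero,z]$ has a second increasing chain, through $a$ and $f(a,z)$. This is a contradiction.
\end{proof}

Shellable posets that are not CL-shellable were first found by Vince and Wachs \cite{VW} and by Walker \cite{Wa}, and posets without R-labelings are studied in \cite{ER}. What is new in (a) and (b) is that the examples have good actions.

\begin{proof}[Proof of Theorem~\ref{thm-limits}(c)]
The problem is in NP by condition (4) of Theorem~\ref{thm-main}. We reduce from not-all-equal 3-satisfiability, which is NP-complete \cite{Sc}. Given an instance, enlarge $Q_0$ to a poset $Q$ as follows.
\begin{itemize}
\item For each variable $x$ and each type $i$, add links $x_i$ and $\bar x_i$ of type $i$.
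\item For each variable $x$ and each ordering $i,j,k$ of the three types, add triangles over $\{x_i,\bar x_j,T_k\}$ and $\{x_i,\bar x_j,F_k\}$.
\item For each clause with literals $\ell,\ell',\ell''$, add a triangle over $\{\ell_0,\ell'_1,\ell''_2\}$.
\end{itemize}
By Lemma~\ref{lem-gadget}, the triangles of the second item say exactly that $x_i$ and $\bar x_j$ have opposite values whenever $i\ne j$. Equivalently, the three $x_i$ share one value and the three $\bar x_j$ have the other. The clause triangles then say that no clause has three equal values.

For each $z$ of rank $3$, the values $f(a,z)$ occur in no interval of rank three of $Q$ other than $[\zero,z]$, so they can be chosen independently. Thus $Q$ has a good selector if and only if the instance has a solution. By Lemma~\ref{lem-cone} and Proposition~\ref{prop-selector}, this is equivalent to $Q^+\in\mathcal{C}$. The poset $Q^+$ has rank $4$ and four atoms, and is built in polynomial time.
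\end{proof}

\begin{remark}
Theorem~\ref{thm-fixed} fails if bowties are allowed. Let $Q$ consist of two chains of length three that share only their endpoints, and extend its unique selector to $Q^+$ as in Lemma~\ref{lem-cone}. The braid relation holds trivially on the interval $Q$, and it holds on the new intervals by \eqref{eq-braid}. So we get a local action with one fixed chain. But the proper part of $Q$ is disconnected, so $Q^+$ has no good action.
\end{remark}

The posets with one labeling that is both left and right sorting include the snellable posets and their Segre products. By Theorem~\ref{thm-limits}(b) they form a proper subclass of $\mathcal{C}$.

\begin{question}
Does this intermediate class have a description by modularity conditions, like the one in \cite{MT} for snellable posets?
\end{question}

\end{document}
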